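\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\punc}{\Real^4\setminus\{0\}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the no neck theorem for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Yin that no neck forms when extrinsic or intrinsic biharmonic maps of bounded energy blow up in dimension four. The proof is a rescaling argument, whose limit is $c\log\abs{x}$ by Liouville's theorem and is trivial by Pohozaev's identity. The energy identity and the removable singularity theorem follow from the same estimate.
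\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the no neck theorem for biharmonic maps in dimension four.

Let $N\subset\Real^K$ be a closed smooth submanifold. A map $u$ from a domain $\Omega\subset\Real^4$ to $N$ has three natural second order energies,
\[
H(u)=\int_\Omega\abs{\triangle u}^2dx,\qquad
T(u)=\int_\Omega\abs{\tau(u)}^2dx,\qquad
E(u)=\int_\Omega\abs{\nabla^udu}^2dx,
\]
where $\tau(u)$ and $\nabla^udu$ are the parts of $\triangle u$ and $\nabla^2u$ tangent to $N$. As in \cite{LY}, their critical points are called extrinsic, intrinsic Laplace and intrinsic Hessian biharmonic maps, respectively. By a biharmonic map we mean a smooth map of any of these types, the type being fixed along a sequence. For the regularity theory see \cite{CWY,W04,Moser}.

The three energies are invariant under dilations, so a sequence of biharmonic maps with bounded energy may concentrate and form bubbles. The annulus that separates a bubble from the weak limit is called the neck region. Hornung and Moser \cite{HM}, Wang and Zheng \cite{WZ} and Laurain and Rivi\`ere \cite{LR} showed that it carries no energy in the limit. One also wants to know that its image shrinks to a point. For harmonic maps this goes back to Parker \cite{Parker} and to Qing and Tian \cite{QT}. For biharmonic maps it is the main theorem of Liu and Yin \cite{LY}.

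\begin{thm}\label{thm:main}
Let $u_i:B_1\to N$ be biharmonic maps with
\begin{equation}\label{eqn:energy}
\int_{B_1}\abs{\nabla^2u_i}^2+\abs{\nabla u_i}^4dx<\Lambda,
\end{equation}
converging weakly in $W^{2,2}$ to $u_\infty$. Suppose that $u_i(\lambda_ix)\to\omega(x)$ on compact subsets of $\Real^4$ for some positive $\lambda_i\to0$, and that $\omega$ is the only bubble. Then
\begin{equation}\label{eqn:noneck}
\lim_{\delta\to0}\lim_{R\to\infty}\lim_{i\to\infty}\osc_{B_\delta\setminus B_{\lambda_iR}}u_i=0.
\end{equation}
\end{thm}

The meaning of ``only bubble'' is recalled in Section \ref{sec:pre}. Like the proof in \cite{LY}, ours has two known results as byproducts: the energy identity \cite{HM,WZ,LR} and the removability of point singularities (see \cite{W04,Moser,HM}).

\begin{thm}\label{thm:ei}
Under the assumptions of Theorem \ref{thm:main},
\[
\lim_{\delta\to0}\lim_{R\to\infty}\limsup_{i\to\infty}\int_{B_\delta\setminus B_{\lambda_iR}}\abs{\nabla^2u_i}^2+\abs{\nabla u_i}^4dx=0.
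\]
\end{thm}

\begin{thm}\label{thm:remove}
A biharmonic map $u$ on $B_1\setminus\{0\}$ with $\int_{B_1}\abs{\nabla^2u}^2+\abs{\nabla u}^4dx<\infty$ extends smoothly to $B_1$.
\end{thm}

Liu and Yin treat the tangential and radial derivatives separately. For the former they prove a three circle lemma for biharmonic functions, by expanding in spherical harmonics and estimating a family of $4\times4$ matrices. They then transfer it to a nonlocal equation satisfied by $u$ minus its spherical mean. For the latter they turn Pohozaev's identity into a differential inequality. The extensions to polyharmonic maps \cite{AY} and to curved domains \cite{CZ} follow the same scheme. A different approach, through Lorentz space estimates, was taken by Breiner and Lamm \cite{BL} for maps into spheres and by Michelat \cite{Mi} for general targets.

We estimate all derivatives together, and need no three circle lemma, spherical harmonics, differential inequality or Lorentz spaces. Suppose that the derivatives do not decay like a power of the radius away from the ends of the neck. We rescale the domain and the target at the radius where the decay fails most. The limit is a nonconstant biharmonic \emph{function} on $\punc$ of slow growth, and Liouville's theorem for harmonic functions shows that it is $c\log\abs{x}$ up to a constant. Pohozaev's identity passes to the limit and gives $c=0$, a contradiction. Only the quadratic part of that identity survives, so the intrinsic cases need very little extra work.

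The ingredients have a history. Proving an estimate by rescaling and a Liouville theorem is the method of Simon \cite{Simon}, and its weighted version on long annuli is common in gluing theory \cite{PR}. Pohozaev's identity entered neck analysis with Lin and Wang \cite{LW}, and is used for biharmonic maps in \cite{HM,WZ,LR,LY}. Its use to rule out a cylindrical limit is familiar from the singular Yamabe problem \cite{KMPS}. For second order problems on surfaces, Li and Qi \cite{LQ} use three circle inequalities to show that the obstruction to decay is a logarithmic profile; see also \cite{Yin}. Our contribution is the observation that one weighted rescaling, with Pohozaev's identity applied only to the limit, proves the whole of Theorem \ref{thm:main}.

Section \ref{sec:pre} fixes the notation and shows that the scale invariant derivatives are small in the neck. Section \ref{sec:two} contains the Liouville lemma and Pohozaev's identity, and Section \ref{sec:decay} proves Theorems \ref{thm:main} and \ref{thm:ei}. Theorem \ref{thm:remove} is proved in Section \ref{sec:rem}. The Euler--Lagrange equation enters only through \eqref{eqn:EL} and Lemma \ref{lem:poho}. We first derive these for extrinsic maps, and then for intrinsic maps in Section \ref{sec:intrinsic}. A standard compactness lemma is proved in the Appendix.

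\section{Preliminaries}\label{sec:pre}

Apart from Sobolev embeddings and classical facts on harmonic functions, we use only the interior estimates for $\triangle^2$ \cite{ADN}: for bounded $\Omega$, $\Omega'\Subset\Omega$ and $1<p<\infty$,
\begin{equation}\label{eqn:Lp}
\|v\|_{W^{4,p}(\Omega')}\le C\left(\|\triangle^2v\|_{L^p(\Omega)}+\|v\|_{L^p(\Omega)}\right),
\end{equation}
and likewise with $C^{l+4,\gamma}$ and $C^{l,\gamma}$ in place of $W^{4,p}$ and $L^p$, where $l\geq0$ and $0<\gamma<1$.

A map $u$ is extrinsic biharmonic if and only if $\triangle^2u\perp T_uN$. Let $P^\perp(y)$ be the projection onto the normal space of $N$ at $y$. Apply $\partial_k\triangle$ to the identity $P^\perp(u)\partial_ku=0$ and sum over $k$. This expresses $P^\perp(u)\triangle^2u$ as a sum of contractions of $\nabla^l(P^\perp(u))$ with $\nabla^{4-l}u$, for $l=1,2,3$. Hence
\begin{equation}\label{eqn:EL}
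\triangle^2u=F(u,\nabla u,\nabla^2u,\nabla^3u),\qquad
\abs{F}\le C\left(\abs{\nabla u}\abs{\nabla^3u}+\abs{\nabla^2u}^2+\abs{\nabla u}^4\right),
\end{equation}
where the smooth function $F$ and the constant $C$ depend only on $N$.

We measure the size of a map on the sphere $\partial B_r$ by
\[
m_u(r)=\max_{\abs{x}=r}\sum_{k=1}^3r^k\abs{\nabla^ku(x)}.
\]
This quantity is scale invariant, in the sense that $m_{u(s\,\cdot)}(r)=m_u(sr)$.

The next lemma takes the place of $\varepsilon$-regularity. It is proved in the Appendix.

\begin{lem}\label{lem:compact}
Let $\Omega\subset\Real^4$ be open, and let $u_j$ be biharmonic maps whose domains contain any given compact subset of $\Omega$ for large $j$. After passing to a subsequence, one of the following holds.

(a) $u_j$ converges in $C^\infty_{loc}(\Omega)$ to a biharmonic map.

(b) There are $y_j\to y\in\Omega$ and $s_j\to0$ such that $u_j(y_j+s_j\,\cdot)$ converges in $C^\infty_{loc}(\Real^4)$ to a nonconstant biharmonic map.
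\end{lem}

A \emph{bubble} of $\{u_i\}$ is a nonconstant biharmonic map of finite energy which is the limit, smoothly away from finitely many points of $\Real^4$, of a subsequence of $u_i(x_i+s_i\,\cdot)$ with $s_i\to0$. (Such a limit extends over these points by Theorem \ref{thm:remove}, whose proof does not use bubbles.) That $\omega$ is the \emph{only} bubble means that bubbles arise only from rescalings equivalent to $x\mapsto\lambda_ix$, that is, with $\abs{x_i}/\lambda_i$, $s_i/\lambda_i$ and $\lambda_i/s_i$ bounded. The next lemma is the usual consequence, as in Ding and Tian \cite{DT}.

\begin{lem}\label{lem:small}
Under the assumptions of Theorem \ref{thm:main}, for every $\varepsilon>0$ there are $\delta_0\in(0,1)$, $R_0$ and $i_0$ such that $m_{u_i}(r)\le\varepsilon$ whenever $i\ge i_0$ and $\lambda_iR_0\le r\le\delta_0$.
\end{lem}

\begin{proof}
If not, then along a subsequence there are $r_i\to0$ with $r_i/\lambda_i\to\infty$ and $m_{u_i}(r_i)>\varepsilon$. Apply Lemma \ref{lem:compact} to $u_i(r_i\,\cdot)$ on $\punc$. In case (a) the limit has $m(1)\ge\varepsilon$, so it is a nonconstant limit at the scale $r_i\gg\lambda_i$. In case (b) we get a nonconstant limit centered at $x_i=r_iy_i$, and $\abs{x_i}\gg\lambda_i$ because $y\ne0$. Either limit has finite energy by \eqref{eqn:energy}, so it is a second bubble.
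\end{proof}

\begin{rem}
In \cite{LY} the one bubble assumption is used in the form that the energy is small on each annulus of fixed modulus in the neck. Lemma \ref{lem:small} also follows from that form. Indeed, the gradients of $u_i(r_i\,\cdot)$ then tend to zero in $L^4_{loc}(\punc)$, which excludes both nonconstant limits above.
\end{rem}

\section{Liouville lemma and Pohozaev identity}\label{sec:two}

\subsection{Biharmonic functions}
Fix $0<\alpha<1$ and put $h(r)=r^\alpha+r^{-\alpha}$.

\begin{lem}\label{lem:liouville}
If $v:\punc\to\Real^K$ satisfies $\triangle^2v=0$ and $m_v(r)\le h(r)$ for all $r>0$, then $v=c_0+c\log\abs{x}$ for some $c_0,c\in\Real^K$.
\end{lem}

\begin{proof}
A harmonic function on $\punc$ that is bounded by a multiple of $h(\abs{x})$ is constant. Indeed, it is $o(\abs{x}^{-2})$ at the origin, so the singularity is removable, and it grows sublinearly at infinity. We use this fact twice.

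First, $\triangle v$ is harmonic and $\abs{\triangle v}\le C\abs{x}^{-2}h(\abs{x})$. Since $h(1/r)=h(r)$, its Kelvin transform $\abs{x}^{-2}(\triangle v)(x/\abs{x}^2)$ is harmonic and bounded by $Ch(\abs{x})$. So the transform is a constant $2c$, which means that
\[
\triangle v=2c\abs{x}^{-2}=\triangle(c\log\abs{x}).
\]
Second, $v-c\log\abs{x}$ is now harmonic. Integrating $\abs{\nabla v}\le h(r)/r$ along rays from the unit sphere shows that it is bounded by a multiple of $h(\abs{x})$. Hence it is constant.
\end{proof}

\subsection{Biharmonic maps}
Write $X=x\cdot\nabla$. For an $\Real^K$-valued map $u$, define a vector field $V$ and its flux by
\[
V_k=2\ip{\partial_k\triangle u}{Xu}-2\ip{\triangle u}{\partial_kXu}+x_k\abs{\triangle u}^2,
\qquad
\Phi_u(r)=\int_{\partial B_r}V\cdot\frac{x}{r}\,d\sigma.
\]
The flux is a quadratic form in the first three derivatives of $u$, and $\abs{\Phi_u(r)}\le Cm_u(r)^2$. From $\triangle Xu=X\triangle u+2\triangle u$ we get
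\begin{equation}\label{eqn:divV}
\dv V=2\ip{\triangle^2u}{Xu}.
\end{equation}
For $v=c_0+c\log\abs{x}$ we have $Xv=c$, $\triangle v=2cr^{-2}$ and $\partial_r\triangle v=-4cr^{-3}$. Therefore
\begin{equation}\label{eqn:log}
\Phi_v(1)=\abs{S^3}\left(-8\abs{c}^2+4\abs{c}^2\right)=-4\abs{S^3}\abs{c}^2.
\end{equation}

\begin{lem}\label{lem:poho}
Let $u$ be a biharmonic map on $\overline{B_b}\setminus\{0\}$ such that $m_u(r)\to0$ as $r\to0$. Then $\abs{\Phi_u(r)}\le Cm_u(r)^4$ for $0<r\le b$, where $C$ depends only on $N$.
\end{lem}

The condition on $m_u$ holds automatically if $u$ is smooth at the origin.

\begin{proof}[Proof for extrinsic maps]
Since $Xu$ is tangent to $N$ and $\triangle^2u$ is normal, \eqref{eqn:divV} gives $\dv V=0$. So $\Phi_u(r)$ is independent of $r$. It tends to zero as $r\to0$, and hence vanishes.
\end{proof}

\section{Decay in the neck}\label{sec:decay}

All three theorems follow from the next estimate.

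\begin{thm}\label{thm:decay}
For $0<\alpha<1$ there are $\varepsilon_0\in(0,1]$ and $C_0$, depending only on $N$ and $\alpha$, with the following property. Let $u$ be as in Lemma \ref{lem:poho}, let $0<a<b$, and suppose that $M=\max_{[a,b]}m_u\le\varepsilon_0$. Then
\begin{equation}\label{eqn:decay}
m_u(r)\le C_0M\left(\Big(\frac ar\Big)^\alpha+\Big(\frac rb\Big)^\alpha\right)\qquad\text{for }a\le r\le b.
\end{equation}
\end{thm}

\begin{proof}
Suppose not. Then for every $j$ there are $u_j$, $a_j$ and $b_j$ with $M_j\le1/j$ and
\[
\max_{[a_j,b_j]}\frac{m_{u_j}}{w_j}>jM_j,\qquad\text{where}\quad w_j(r)=\Big(\frac{a_j}r\Big)^\alpha+\Big(\frac r{b_j}\Big)^\alpha.
\]
After a dilation, the maximum is attained at $r=1$. Put $\mu_j=m_{u_j}(1)$, so that
\[
jM_jw_j(1)<\mu_j\le M_j\le1/j.
\]
Thus $\mu_j>0$, $\mu_j\to0$ and $w_j(1)<1/j$. The last inequality forces $a_j\to0$ and $b_j\to\infty$.

Fix a unit vector $e$ and set $v_j=(u_j-u_j(e))/\mu_j$. Since the maximum is attained at $r=1$,
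\begin{equation}\label{eqn:vj}
m_{v_j}(1)=1,\qquad m_{v_j}(r)\le\frac{w_j(r)}{w_j(1)}\le h(r)\quad\text{for }a_j\le r\le b_j.
\end{equation}
On $[a_j,b_j]$ we have $m_{u_j}\le1$, so \eqref{eqn:EL} gives $\abs{x}^4\abs{\triangle^2u_j}\le Cm_{u_j}(\abs{x})^2$ there. This and Lemma \ref{lem:poho} yield
\begin{equation}\label{eqn:errors}
\abs{\triangle^2v_j}\le C\mu_j\frac{h(\abs{x})^2}{\abs{x}^4}\quad\text{for }a_j\le\abs{x}\le b_j,\qquad\abs{\Phi_{v_j}(1)}\le C\mu_j^2.
\end{equation}

By \eqref{eqn:vj} and $v_j(e)=0$, the maps $v_j$ are locally bounded on $\punc$. By \eqref{eqn:errors} and \eqref{eqn:Lp} they are locally bounded in $W^{4,5}$. A subsequence therefore converges in $C^3_{loc}(\punc)$, and its limit $v$ satisfies
\[
\triangle^2v=0,\qquad m_v\le h,\qquad\Phi_v(1)=0,\qquad m_v(1)=1.
\]
The equation holds in the sense of distributions, so $v$ is smooth. Lemma \ref{lem:liouville} gives $v=c_0+c\log\abs{x}$, and \eqref{eqn:log} gives $c=0$. This contradicts $m_v(1)=1$.
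\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ei}]
Take $\alpha=1/2$ and $0<\varepsilon\le\varepsilon_0$, and let $\delta_0$ and $R_0$ be given by Lemma \ref{lem:small}. Let $\delta\le\delta_0$ and $R\ge R_0$. For large $i$, Theorem \ref{thm:decay} applies to $u_i$ with $a=\lambda_iR$, $b=\delta$ and $M\le\varepsilon$. Hence
\[
\int_{\lambda_iR}^\delta m_{u_i}(r)\,\frac{dr}r\le4C_0\varepsilon.
\]
Any two points of the neck are joined by a radial segment followed by an arc of a great circle. Since $\abs{\nabla u_i}\le m_{u_i}(r)/r$ on $\partial B_r$, we obtain
\[
\osc_{B_\delta\setminus B_{\lambda_iR}}u_i\le(4C_0+\pi)\varepsilon.
\]
Similarly,
\[
\int_{B_\delta\setminus B_{\lambda_iR}}\abs{\nabla^2u_i}^2+\abs{\nabla u_i}^4dx\le C\int_{\lambda_iR}^\delta m_{u_i}(r)^2\,\frac{dr}r\le C\varepsilon^2.
\]
As $\varepsilon$ is arbitrary, both theorems follow.
\end{proof}

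\begin{rem}
We have bounded the upper limit in $i$, which is how \eqref{eqn:noneck} is normally read. The limit itself also exists. As there is no other bubble, Lemma \ref{lem:compact} shows that $u_i\to u_\infty$ on $B_1\setminus\{0\}$ and $u_i(\lambda_i\,\cdot)\to\omega$ on $\Real^4$, locally uniformly. So for $\delta'<\delta$ and $R'>R$ the oscillation of $u_i$ on $(B_\delta\setminus B_{\delta'})\cup(B_{\lambda_iR'}\setminus B_{\lambda_iR})$ converges. It differs from the oscillation on $B_\delta\setminus B_{\lambda_iR}$ by at most twice the oscillation on $B_{\delta'}\setminus B_{\lambda_iR'}$, which we can make arbitrarily small.
\end{rem}

\section{The removable singularity}\label{sec:rem}

\begin{proof}[Proof of Theorem \ref{thm:remove}]
If $r_j\to0$, the gradients of $u(r_j\,\cdot)$ tend to zero in $L^4_{loc}(\punc)$. So case (b) of Lemma \ref{lem:compact} is impossible, and the limit in case (a) is constant. Hence $m_u(r)\to0$ as $r\to0$. Apply Theorem \ref{thm:decay} with $\alpha=3/4$ and $b$ small, and let $a\to0$. This gives $m_u(r)\le Cr^{3/4}$ for $r\le b$.

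By \eqref{eqn:EL}, $\abs{\triangle^2u}\le C\abs{x}^{-5/2}$, which lies in $L^{3/2}(B_b)$. When we integrate by parts against a test function outside $B_r$, the boundary terms are $O(r^{3/4})$. So \eqref{eqn:EL} holds across the origin in the sense of distributions, and $u\in W^{4,3/2}$ near the origin.

Sobolev embedding gives $\nabla u\in L^\infty$, $\nabla^2u\in L^6$ and $\nabla^3u\in L^{12/5}$, so $u\in W^{4,12/5}$ by \eqref{eqn:EL}. Then $\nabla^2u\in L^\infty$ and $\nabla^3u\in L^6$, so $u\in W^{4,6}\subset C^{3,1/3}$. Schauder theory now shows that $u$ is smooth.
\end{proof}

\section{Intrinsic biharmonic maps}\label{sec:intrinsic}

It remains to prove \eqref{eqn:EL} and Lemma \ref{lem:poho} for critical points of $T$ and $E$. The normal part of $\partial_k\partial_lu$ is $A(u)(\partial_ku,\partial_lu)$, where $A$ is the second fundamental form of $N$. Hence
\begin{align*}
\abs{\tau(u)}^2&=\abs{\triangle u}^2-\Big|\sum_kA(u)(\partial_ku,\partial_ku)\Big|^2,\\
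\abs{\nabla^udu}^2&=\abs{\nabla^2u}^2-\sum_{k,l}\abs{A(u)(\partial_ku,\partial_lu)}^2.
\end{align*}
The difference $\abs{\nabla^2u}^2-\abs{\triangle u}^2=\sum_{k,l}\partial_k\big(\ip{\partial_lu}{\partial_k\partial_lu}-\ip{\partial_ku}{\partial_l^2u}\big)$ is a divergence, so it does not affect compactly supported variations. Extend $A$ smoothly to a family of bilinear maps on $\Real^K$. In both cases $u$ is then a critical point, among maps into $N$, of
\[
\int\abs{\triangle u}^2+Q(u,\nabla u)\,dx,
\]
where $Q(y,p)$ is a homogeneous polynomial of degree four in $p=(p_1,\dots,p_4)$ with coefficients smooth in $y\in\Real^K$. The Euler--Lagrange equation is
\begin{equation}\label{eqn:ELin}
2\triangle^2u+G\perp T_uN,\qquad G=Q_y-\sum_k\partial_k(Q_{p_k}),
\end{equation}
with $Q$ and its derivatives evaluated at $(u,\nabla u)$. It is invariant under translations and dilations, and it is preserved by smooth convergence.

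The term $G$ is a smooth function of $(u,\nabla u,\nabla^2u)$, and $\abs{G}\le C(\abs{\nabla u}^4+\abs{\nabla u}^2\abs{\nabla^2u})$. Equation \eqref{eqn:ELin} determines the tangential part of $\triangle^2u$, while the computation of the normal part in Section \ref{sec:pre} is valid for every map into $N$. This proves \eqref{eqn:EL}.

\begin{proof}[Proof of Lemma \ref{lem:poho} for intrinsic maps]
Let $W_k=x_kQ-\ip{Q_{p_k}}{Xu}$, which is the Noether current of $Q$ for dilations. The chain rule, the relation $\partial_kXu=X\partial_ku+\partial_ku$ and Euler's identity for homogeneous functions give
\[
\dv W=\ip{G}{Xu}+4Q-\sum_k\ip{Q_{p_k}}{\partial_ku}=\ip{G}{Xu}.
\]
By \eqref{eqn:divV} and \eqref{eqn:ELin}, $\dv(V+W)=0$. Since $\abs{W}\le C\abs{x}\abs{\nabla u}^4$, the flux of $W$ through $\partial B_r$ is at most $Cm_u(r)^4$ in absolute value. The flux of $V+W$ is independent of $r$ and tends to zero as $r\to0$, so it vanishes. Hence $\abs{\Phi_u(r)}\le Cm_u(r)^4$.
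\end{proof}

\section*{Appendix}

The following is the standard point picking argument; compare \cite{Schoen}.

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Put $\rho[u]=\sum_{k=1}^3\abs{\nabla^ku}^{1/k}$. Suppose first that $\rho[u_j]$ is bounded on each compact subset of $\Omega$ for large $j$. By \eqref{eqn:EL} and \eqref{eqn:Lp}, the maps $u_j$ are locally bounded in $W^{4,5}\subset C^{3,1/5}$. By the Schauder estimates they are then locally bounded in every $C^l$. This gives (a).

Otherwise there is a ball $D\Subset\Omega$ such that, along a subsequence,
\[
L_j=\max_{x\in\overline D}\,d(x)\rho[u_j](x)\to\infty,\qquad\text{where } d(x)=\operatorname{dist}(x,\partial D).
\]
Let $y_j$ attain the maximum. We may assume that $y_j\to y\in\overline D$. Put
\[
s_j=1/\rho[u_j](y_j)=d(y_j)/L_j\to0.
\]
On $B_{d(y_j)/2}(y_j)$ we have $d\ge d(y_j)/2$, and hence $\rho[u_j]\le2/s_j$. The maps $\tilde u_j=u_j(y_j+s_j\,\cdot)$ therefore satisfy $\rho[\tilde u_j]\le2$ on $B_{L_j/2}$ and $\rho[\tilde u_j](0)=1$. By the first case, a subsequence converges in $C^\infty_{loc}(\Real^4)$. The limit has $\rho=1$ at the origin, so it is nonconstant. This gives (b).
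\end{proof}

\end{document}
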